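\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{\bf A short proof of the zero-viscosity limit in Gevrey class
under the Navier friction boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
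\maketitle

\begin{abstract}
We give a short proof of the theorem of Tao, Wang and Zhang that boundary layer expansions for the Navier-Stokes equations in the half plane, with the friction condition $\e^\gamma\pa_yu^\e=\beta u^\e$ and $0<\gamma\le1$, are stable in the Gevrey class $1/\gamma$. We use an equivalent energy in which the pressure does not appear. The velocity is then constructed by a contraction that needs no separate vorticity estimate, and the vorticity bound follows afterwards from linear Stokes theory.
\end{abstract}

\section{Introduction}

This paper concerns the incompressible Navier-Stokes equations in $\R^2_+=\{(x,y):y>0\}$,
\begin{equation}\label{NS}
\pa_tU^\e+U^\e\cdot\nabla U^\e+\nabla p^\e=\e^2\Delta U^\e,\qquad \dv U^\e=0,
\end{equation}
for a velocity $U^\e=(u^\e,v^\e)$ subject to Navier's friction law
\begin{equation}\label{BC}
v^\e=0,\qquad \e^\gamma\pa_yu^\e=\beta u^\e\qquad\text{on }y=0.
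\end{equation}
The viscosity is $\e^2$, and $\beta\in\R$ is fixed. For $0<\gamma\le1$, the formal analysis of Wang, Wang and Xin \cite{WWX} predicts that, as $\e\to0$,
\begin{equation}\label{expansion}
u^\e\approx u^e(t,x,y)+\e^{1-\gamma}u^p\Big(t,x,\frac y\e\Big),\qquad
v^\e\approx v^e(t,x,y)+\e^{2-\gamma}v^p\Big(t,x,\frac y\e\Big).
\end{equation}
To leading order, $(u^e,v^e)$ is an Euler flow and $(u^p,v^p)$ solves an equation of Prandtl type, which is linear unless $\gamma=1$.

The regularity needed to justify such an expansion depends on the strength of the layer. For $\gamma=0$ Sobolev regularity is enough: Iftimie and Sueur \cite{IS} justified the expansion, and Masmoudi and Rousset \cite{MR} obtained uniform conormal bounds. Under the no-slip condition, Sammartino and Caflisch \cite{SC} treated analytic data, Wang, Wang and Zhang \cite{WWZ} recovered their result by energy estimates, and Maekawa \cite{Ma} treated initial vorticity that vanishes near the wall. The Green function of the vorticity equation gives another approach for data analytic near the wall \cite{NN,KVW,KNVW}, which Nguyen \cite{Ng} applied to the inviscid limit for $\gamma=2$. For Sobolev data the expansion can already be unstable at $\gamma=1$; see \cite{Pa,QR}.

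Tao, Wang and Zhang \cite{TWZ} proved that \eqref{expansion} is stable in the Gevrey class $1/\gamma$ for all $\gamma\in(0,1]$. Their proof, the only one we know, couples nonlinear energy estimates for the velocity and for a modified vorticity. Both contain the pressure, which has to be estimated from its Neumann problem, and both rest on a series of product lemmas proved case by case. A pressure estimate is also a main step in the recent work of Ingimarson, Kukavica and Sammartino \cite{IKS} on conormal analyticity for the Euler equations.

Our aim is to prove the main theorem of \cite{TWZ}, in the same norms and with the same rates, without any pressure estimate and without coupling the velocity to the vorticity. We use no result of \cite{TWZ}. Apart from elementary facts about Sobolev spaces, the only tool we quote is Lions' theorem on linear parabolic equations, stated in Section \ref{sec:vel}.

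\section{Error equations, Gevrey norms and main result}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R^2_+)$, or of $L^2(\R)$ for functions of $x$ alone, and $L^2_tL^2=L^2(0,T;L^2)$. We set $\curl V=\pa_yV_1-\pa_xV_2$ and
\[
s=1/\gamma\ge1 .
\]

\subsection{The error equations}

As in \cite{TWZ}, we are given an approximate solution $U^a=(u^a,v^a)$ with the same initial value as $U^\e$, such that
\[
\left\{\begin{aligned}
&\pa_tU^a+\widetilde U^a\cdot\nabla U^a+\nabla p^a-\e^2\Delta U^a=-R,\qquad \dv U^a=0,\\
&v^a=\e^2f,\qquad \pa_yu^a=\beta\e^{-\gamma}u^a-\e g_0\qquad\text{on }y=0.
\end{aligned}\right.
\]
Here $\widetilde U^a=(u^a,v^a-\e^2fe^{-y})$. The functions $f(t,x)$ and $g_0(t,x)$ vanish at $t=0$, which says that the initial value satisfies \eqref{BC}. With $\widetilde U=(u,v+\e^2fe^{-y})$, the error $U=(u,v)=U^\e-U^a$ solves
\begin{equation}\label{error}
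\left\{\begin{aligned}
&\pa_tU+\widetilde U\cdot\nabla(U+U^a)+\widetilde U^a\cdot\nabla U+\nabla p-\e^2\Delta U=R,\qquad\dv U=0,\\
&v=-\e^2f,\qquad \pa_yu=\beta\e^{-\gamma}u+\e g_0\qquad\text{on }y=0,\\
&U|_{t=0}=0.
\end{aligned}\right.
\end{equation}

It will be assumed that $f=\pa_x\bar f$. After subtracting a constant, $\bar f|_{t=0}=0$. The field $\Lambda=(\bar f,f)e^{-y}$ is divergence free, and we put
\begin{equation}\label{change}
U=\e^2(W-\Lambda),\quad A=U^a-\e^2\Lambda,\quad \kappa=\beta\e^{1-\gamma},\quad g=g_0-(\e+\kappa)\bar f .
\end{equation}
Then $A$ is divergence free and tangent to the boundary, $|\kappa|\le|\beta|$ for $\e\le1$, and $g|_{t=0}=0$. Since $\widetilde U+\widetilde U^a=A+\e^2W$ and $\widetilde U=\e^2(W_1-\Lambda_1,W_2)$, the system \eqref{error} is equivalent to
\begin{equation}\label{W}
\left\{\begin{aligned}
&\pa_tW+A\cdot\nabla W+W\cdot\nabla A+\e^2W\cdot\nabla W+\nabla q-\e^2\Delta W=S,\qquad\dv W=0,\\
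&W_2=0,\qquad\e\pa_yW_1=\kappa W_1+g\qquad\text{on }y=0,\\
&W|_{t=0}=0,
\end{aligned}\right.
\end{equation}
where
\[
S=\e^{-2}R+\pa_t\Lambda-\e^2\Delta\Lambda+A\cdot\nabla\Lambda+\Lambda_1\pa_xU^a .
\]

We use the usual weak formulation. Let $\cH$ be the space of divergence-free $L^2$ fields tangent to the boundary, let $\cV=\cH\cap H^1$, and let
\[
\fa(W,\Phi)=\e^2\langle\nabla W,\nabla\Phi\rangle+\e\kappa\int_{y=0}W_1\Phi_1\,dx .
\]
Consider a vector field $F$, a pair of vector fields $G=(G^1,G^2)$ and a function $g(t,x)$, all in $L^2_tL^2$. We say that $W\in L^2(0,T;\cV)\cap H^1(0,T;\cV')$ is the \emph{Stokes solution with data} $(F,G,g)$ if $W(0)=0$ and
\begin{equation}\label{weak}
\langle\pa_tW,\Phi\rangle+\fa(W,\Phi)=\langle F,\Phi\rangle-\e\langle G,\nabla\Phi\rangle-\e\int_{y=0}g\,\Phi_1\,dx\qquad\text{for all }\Phi\in\cV .
\end{equation}
Here $\nabla\Phi=(\pa_x\Phi,\pa_y\Phi)$, so the force is $F+\e\dv G$ with $\dv G=\pa_xG^1+\pa_yG^2$. If $V$ is divergence free and tangent to the boundary, adding $\e V\cdot\nabla V'$ to $F$ has the same effect as adding $V\otimes V'=(V_1V',V_2V')$ to $G$. A \emph{finite energy solution} of \eqref{W}, and through \eqref{change} of \eqref{error}, is a field $W\in L^\infty(0,T;\cH)\cap L^2(0,T;\cV)$ that is the Stokes solution with data
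\[
(S-W\cdot\nabla A-A\cdot\nabla W,\ -\e W\otimes W,\ g).
\]

\subsection{The Gevrey norms}

Fix a smooth function $\psi_0$ with $\psi_0=y$ on $[0,1]$, $0<\psi_0\le y$ on $[1,2]$, and $\psi_0=y/(1+y)$ for $y\ge2$. Let $\psi=\delta\psi_0$ with $0<\delta\le\frac14$, so that $\psi\le\min(\delta y,\frac12)$. The letter $\alpha$ always denotes a pair $(j,k)\in\N^2$, and
\[
\pa^\alpha=\psi(y)^k\pa_x^j\pa_y^k,\qquad \widetilde\pa^\alpha=(\delta z)^k\pa_x^j\pa_z^k,\qquad e_1=(1,0),\quad e_2=(0,1).
\]
The operators $\pa^\alpha$ obey the ordinary Leibniz rule, and
\begin{equation}\label{comm}
\pa_y\pa^\alpha h=\pa^\alpha\pa_yh+k\psi'\pa^{\alpha-e_2}\pa_yh .
\end{equation}
Let $\rho=\rho(t)=\rho_0-\lambda t$, with $1<\rho_0\le2$ and $\lambda\ge1$. We work on an interval $[0,T]$ on which $\rho\ge1$, so that
\begin{equation}\label{time}
\lambda T\le1 .
\end{equation}
The norms of \cite{TWZ} are
\[
\|h\|_{X^n}^2=\|h\|^2+\sum_{m\ge n}\frac{\rho^{2(m-n)}}{((m-n)!)^{2s}}\sum_{|\alpha|=m}\|\pa^\alpha h\|^2 .
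\]
For functions of $x$ alone, the same formula gives the norm called $X^n_x$ there.

We place these norms in a scale with a real index $r\in[0,9s]$. For nonnegative numbers $(a_\alpha)_{\alpha\in\N^2}$ put
\[
N_r(m)=\frac{\rho^m(1+m)^r}{(m!)^s},\qquad \{a_\alpha\}_r=\Big(\sum_\alpha N_r(|\alpha|)^2a_\alpha^2\Big)^{1/2},
\]
and define
\[
\|h\|_r=\big\{\|\pa^\alpha h\|\big\}_r,\qquad \|h\|_{r,\infty}=\big\{\|\pa^\alpha h\|_{L^\infty}\big\}_r .
\]
Constants $c$ depend only on $\gamma$ and $\psi_0$. Constants $C$ may also depend on $\beta$, $\delta$ and the constants $\sigma,C_0$ below. Neither depends on $\e$, $\lambda$ or $t$.

Since $N_{r+s}(m+1)=\rho\big(\frac{m+2}{m+1}\big)^{r+s}N_r(m)$ and $s\ge1$, we have
\begin{equation}\label{shift}
N_r(m)\le N_{r+s}(m+1)\le cN_r(m),\qquad (m+1)N_r(m+1)\le cN_r(m).
\end{equation}
Thus one conormal derivative costs $s$ units of the index. In particular, by \eqref{comm},
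\begin{equation}\label{deriv}
\|\pa_xh\|_r\le\|h\|_{r+s},\qquad \big\{\|\pa_y\pa^\alpha h\|\big\}_r\le c\|\pa_yh\|_r .
\end{equation}

\begin{Lemma}\label{lem:equiv}
For $n\le5$, we have $C^{-1}\|h\|_{ns}\le\|h\|_{X^n}\le C\|h\|_{ns}$.
\end{Lemma}

\begin{proof}
The two weights are comparable for $m\ge n$, so it remains to bound $\|\pa^\alpha h\|$ by $C\|h\|_{X^n}$ when $|\alpha|<n$. Plancherel's theorem in $x$ gives $\|\pa^\alpha h\|\le\|\pa^{(0,k)}h\|+\|\pa^{(n,k)}h\|$. On an interval $I$ in the $y$ variable,
\[
|I|^{k}\|\pa_y^kh\|_{L^2(I)}\le c\big(\|h\|_{L^2(I)}+|I|^n\|\pa_y^nh\|_{L^2(I)}\big).
\]
The function $\psi$ is comparable to $|I|$ on each of the intervals $[2^{-i-1},2^{-i}]$ and $[i+1,i+2]$, $i\ge0$. Squaring, summing and integrating in $x$ gives $\|\pa^{(0,k)}h\|\le C(\|h\|+\|\pa^{(0,n)}h\|)$.
\end{proof}

We also recall three consequences of the one-dimensional Sobolev inequality:
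\begin{gather}
\sup_y\|h(\cdot,y)\|^2\le2\|h\|\,\|\pa_yh\|,\label{trace}\\
\|h_1h_2\|^2\le2\|h_1\|\,\|\pa_yh_1\|\,\|h_2\|\,\|\pa_xh_2\|,\label{lady}\\
\|h\|_{L^\infty}^2\le c\|(h,\pa_xh)\|\,\|\pa_y(h,\pa_xh)\|.\label{sup}
\end{gather}

\subsection{Main result}

The following assumptions are made for $t\in[0,T]$, with constants $\sigma,C_0>0$.
\begin{itemize}
\item[(H1)] $U^a=U^e(t,x,y)+(\e^{1-\gamma}u^p,\e^{2-\gamma}v^p)(t,x,y/\e)$, where $U^e$ and $U^p=(u^p,v^p)$ satisfy
\[
\sum_{m\ge3}\frac{\rho^{2(m-3)}}{((m-3)!)^{2s}}\sum_{m-3\le|\alpha|\le m+6}
\Big(\|\pa_x^j\pa_y^kU^e\|^2+\sum_{i=0}^2\|e^{\sigma z^2}\widetilde\pa^\alpha\pa_z^iU^p\|_{L^2_{x,z}}^2\Big)\le C_0 .
\]
\item[(H2)] $\|R\|_{X^3}^2\le C_0\e^4$.
\item[(H3)] $f=\pa_x\bar f$ and $\|(f,g_0)\|_{X^5}+\|\pa_t(f,g_0)\|_{X^3}+\|\pa_t\bar f\|\le C_0$.
\end{itemize}

\begin{Theorem}\label{thm}
Let $\gamma\in(0,1]$, $\beta\in\R$ and $0<\delta\le\delta_0$, where $\delta_0>0$ depends only on $\gamma$ and $\psi_0$. Given $\sigma$ and $C_0$, there are $\lambda_0$ and $C$ with the following property. Let $\lambda\ge\lambda_0$, $0<T\le(\rho_0-1)/\lambda$ and $0<\e\le1$, and assume {\rm(H1)--(H3)}. Then \eqref{error} has a unique finite energy solution $U$ on $[0,T]$. It is a strong solution, and for $0\le t\le T$,
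\[
\|U(t)\|_{X^3}\le C\e^2,\qquad \|\curl U(t)\|_{X^2}\le C\e,\qquad \|U(t)\|_{L^2\cap L^\infty}\le C\e^{3/2}.
\]
\end{Theorem}

\begin{Remark}
In \cite{TWZ} the assumptions hold on an interval $[0,T_a]$, and $\delta$ is taken small and $\lambda$ large during the proof. Decreasing $\delta$ or increasing $\lambda$ preserves (H1)--(H3) with the same $C_0$. Hence Theorem \ref{thm}, with $T=\min(T_a,(\rho_0-1)/\lambda)$, contains \cite[Theorem 2.2]{TWZ}. The additional hypothesis $\|\nabla R\|_{X^2}^2\le C_0\e^2$ made there is not needed. We have made two conventions explicit. The function $\psi$ is left unspecified on $[1,2]$ in \cite{TWZ}. Also, the square on the norm of $U^p$ in (H1) is missing from the arXiv text, although it is the squared bound that is used and verified there.
\end{Remark}

\begin{Remark}
Like \cite[Theorem 2.2]{TWZ}, this is a theorem about a given approximate solution. The construction of $U^a$ by matched expansions is a separate matter, for which we refer to \cite[Sections 6 and 7]{TWZ}.
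\end{Remark}

\subsection{Proof of the main result}

The proof rests on three observations.

First, the conormal derivatives of a divergence-free field are controlled pointwise by its $x$-derivatives and by weighted derivatives of its curl. This gives an equivalent energy which does not see the pressure (Lemma \ref{lem:D}).

Second, the quadratic term in \eqref{W} has the same coefficient $\e^2$ as the Laplacian. By a Gevrey version of Ladyzhenskaya's inequality, the dissipation controls it as long as $W$ is small. No bound on $\pa_yW$ that is uniform in time is needed to construct the solution.

Third, the singular term $\e^{-\gamma}W_2\pa_zu^p=y^{-\gamma}W_2\,z^\gamma\pa_zu^p$ loses $\gamma$ derivatives. This observation is due to \cite{TWZ}. In our scale the loss is $\gamma s=1$ unit, which is what the decrease of $\rho$ recovers, and its proof reduces to the inequalities of H\"older and Hardy.

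The ingredients have the following precedents. Conormal estimates, and the subtraction of the friction term from the vorticity in Section \ref{sec:vort}, are as in \cite{MR,TWZ}. The small parameter $\delta$ is used as in \cite{WWZ,TWZ}, and the decreasing radius as in \cite{LO,KV}. Recovering normal derivatives from the divergence and the curl is classical, and vorticity estimates with weights vanishing at the wall occur in \cite{KVW,GMM}. A boundary layer remainder is estimated through the velocity alone, in a tangentially analytic norm, in \cite{CMSZ}.

\medskip
We now deduce Theorem \ref{thm} from Propositions \ref{prop:prod}, \ref{prop:vel} and \ref{prop:vort}, whose proofs occupy the next three sections.

\medskip\noindent{\bf Step 1. Existence and the velocity bound.}
Consider the Banach space of fields $V:[0,T]\to\cH$ for which
\begin{equation}\label{norm}
\tn V^2=\sup_{[0,T]}\|V\|_{3s}^2+\int_0^T\Big(\lambda\|V\|_{3s+\frac12}^2+\e^2\|\nabla V\|_{3s}^2\Big)dt
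\end{equation}
is finite. Proposition \ref{prop:prod} and \eqref{time} give
\begin{gather*}
\int_0^T\|(S,g)\|_{3s}^2\,dt\le\frac C\lambda,\qquad
\frac1\lambda\int_0^T\|V\cdot\nabla A\|_{3s-\frac12}^2\,dt\le\frac C{\lambda^2}\tn V^2,\\
\int_0^T\|\e V\otimes V'\|_{3s}^2\,dt\le C\tn V^2\tn{V'}^2 .
\end{gather*}
Let $\mathcal TV$ be the field given by Proposition \ref{prop:vel} for $F=S-V\cdot\nabla A$, $G=-\e V\otimes V$ and the function $g$ of \eqref{change}. That proposition is linear in $(F,G,g)$, so
\begin{align*}
\tn{\mathcal TV}&\le C_1\big(\lambda^{-1/2}+\lambda^{-1}\tn V+\tn V^2\big),\\
\tn{\mathcal TV-\mathcal TV'}&\le C_1\big(\lambda^{-1}+\tn V+\tn{V'}\big)\tn{V-V'},
\end{align*}
with $C_1$ independent of $\e$ and $\lambda$. For large $\lambda$, the map $\mathcal T$ is therefore a contraction of the ball $\tn V\le2C_1\lambda^{-1/2}$. Its fixed point $W$ is a finite energy solution of \eqref{W} with $\tn W\le1$.

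\medskip\noindent{\bf Step 2. The vorticity bound.}
The field $W$ is the Stokes solution with data $(F,0,g)$, where now
\[
F=S-W\cdot\nabla A-A\cdot\nabla W-\e^2W\cdot\nabla W .
\]
Since $2s+1\le3s$, Proposition \ref{prop:prod} gives $\|F\|_{2s}\le C(1+\e^2\|\nabla W\|_{3s})$, which is bounded in $L^2(0,T)$ by Step 1. By Proposition \ref{prop:vort}, $W$ is a strong solution and $\e\|\curl W\|_{2s}\le C$. Recall that $U=\e^2(W-\Lambda)$ and $\|\Lambda\|_{3s}+\|\nabla\Lambda\|_{2s}\le C$. Hence
\[
\|U\|_{3s}\le C\e^2,\qquad\|\curl U\|_{2s}\le C\e ,
\]
and Lemma \ref{lem:equiv} gives the first two bounds of the theorem. Since $\pa_yU=(\curl U+\pa_xv,-\pa_xu)$, the inequality \eqref{sup} gives $\|U\|_{L^\infty}^2\le C\e^3$.

\medskip\noindent{\bf Step 3. Uniqueness.}
Let $W'$ be another finite energy solution and $Z=W-W'$. Testing with $Z$ and using \eqref{lady}, we get
\[
\frac12\frac d{dt}\|Z\|^2+\fa(Z,Z)=-\langle Z\cdot\nabla(A+\e^2W),Z\rangle
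\le\|\nabla A\|_{L^\infty}\|Z\|^2+c\e^2\|\nabla W\|\,\|Z\|\,\|\nabla Z\| .
\]
By \eqref{trace},
\begin{equation}\label{coercive}
\fa(Z,Z)\ge\tfrac12\e^2\|\nabla Z\|^2-2\beta^2\|Z\|^2\qquad\text{for all }Z\in\cV .
\end{equation}
Thus $\frac d{dt}\|Z\|^2\le C(\e^{-\gamma}+\e^2\|\nabla W\|^2)\|Z\|^2$, and $Z=0$ by Gronwall's inequality.\qed

\section{Product estimates in Gevrey norms}

\begin{Proposition}[Product estimates]\label{prop:prod}
Assume {\rm(H1)--(H3)} and $0<\e\le1$. For $V,V'\in\cH$ and $2s\le r\le3s$,
\begin{gather}
\|A\cdot\nabla V\|_r\le C\|V\|_{r+s},\qquad \|V\cdot\nabla A\|_r\le C\|V\|_{r+1},\label{lin}\\
\|V\otimes V'\|_{3s}^2\le C\|V\|_{3s}\|\nabla V\|_{3s}\|V'\|_{3s}\|\nabla V'\|_{3s},\qquad
\|V\cdot\nabla V\|_{2s}\le C\|V\|_{3s}\|\nabla V\|_{3s}.\label{quad}
\end{gather}
Moreover, $\|(S,\Lambda,\nabla\Lambda,g,\pa_tg)\|_{3s}\le C$ and $\|\nabla A\|_{L^\infty}\le C\e^{-\gamma}$.
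\end{Proposition}

All the combinatorics of the paper is contained in the next lemma.

\begin{Lemma}\label{lem:conv}
Let $a_\alpha,b_\alpha\ge0$.
\begin{itemize}
\item[\rm(a)] If $r\ge2$, then
$\displaystyle\Big\{\sum_{\mu\le\alpha}\binom\alpha\mu a_\mu b_{\alpha-\mu}\Big\}_r\le c\{a_\alpha\}_r\{b_\alpha\}_r$.
\item[\rm(b)] If $r\ge s+1$ and $i\in\{1,2\}$, then
$\displaystyle\Big\{\sum_{0\ne\mu\le\alpha}\binom\alpha\mu a_\mu b_{\alpha-\mu+e_i}\Big\}_r\le c\{a_\alpha\}_{r+1}\{b_\alpha\}_{r+1}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Put $l=|\mu|$, $n=|\alpha-\mu|$ and $m=l+n$. Then $\binom\alpha\mu\le\binom ml$, and for $r\ge2$,
\begin{equation}\label{binom}
\binom ml\frac{N_r(m)}{N_r(l)N_r(n)}=\binom ml^{1-s}\Big(\frac{1+l+n}{(1+l)(1+n)}\Big)^r\le\frac2{(1+l)^2}+\frac2{(1+n)^2}.
\end{equation}
Multiplication by $(1+|\mu|)^{-2}$ maps $\ell^2(\N^2)$ into $\ell^1(\N^2)$. So (a) follows from Young's inequality $\ell^1*\ell^2\subset\ell^2$.

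For (b), let $r'=r+1-s\ge2$ and $l\ge1$. We have $\binom ml\le m\binom{m-1}{l-1}$, and $mN_r(m)\le N_{r+1}(m)\le cN_{r'}(m-1)$ by \eqref{shift}. Applying \eqref{binom} with index $r'$ and then \eqref{shift}, we get
\[
\binom mlN_r(m)\le c\binom{m-1}{l-1}N_{r'}(m-1)\le c\Big(\frac1{l^2}+\frac1{(1+n)^2}\Big)N_{r+1}(l)N_{r+1}(n+1).
\]
Young's inequality applies as before.
\end{proof}

\begin{Lemma}\label{lem:hardy}
If $\dv V=0$, $V_2|_{y=0}=0$ and $p\in\{2,\infty\}$, then
\[
\big\{\|\psi^{-1}\pa^\alpha V_2\|_{L^p}\big\}_r\le C\big\{\|\pa^\alpha(V_2,\pa_xV_1)\|_{L^p}\big\}_r .
\]
\end{Lemma}

\begin{proof}
For $k\ge1$ we have $\psi^{-1}\pa^\alpha V_2=-\pa^{\alpha-e_2}\pa_xV_1$, and \eqref{shift} applies. For $k=0$ we use $\psi^{-1}\le C(1+y^{-1})$ and Hardy's inequality $\|y^{-1}\pa_x^jV_2\|_{L^p}\le2\|\pa_x^{j+1}V_1\|_{L^p}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prod}]
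{\bf Step 1. Bounds on the coefficients.}
Take $m=\max(3,|\alpha|-6)$ in (H1). This shows that the families $\|\pa_x^j\pa_y^kU^e\|$ and $\|(1+z)\widetilde\pa^\alpha\pa_z^iU^p\|$, $i\le2$, are bounded in $\{\cdot\}_{9s}$. Now apply \eqref{sup} and \eqref{shift}, and for $U^p$ also \eqref{comm} with $\delta z$ in place of $\psi$. This costs at most $3s$ units and uses at most two $z$-derivatives of $U^p$, so
\[
\big\{\|\pa_x^j\pa_y^k(U^e,\nabla U^e)\|_{L^\infty}\big\}_{4s}
+\big\{\|(1+z)\widetilde\pa^\alpha(U^p,\pa_xU^p,\pa_zU^p)\|_{L^\infty}\big\}_{4s}\le C .
\]
Because $\psi\le\delta y$, we have $|\pa^\alpha[h(x,y/\e)]|\le|\widetilde\pa^\alpha h|(x,z)$ and $\e^{-\gamma}\psi^\gamma\le1+z$ at $z=y/\e$. Therefore
\begin{equation}\label{Ua}
\|(U^a,\pa_xU^a)\|_{4s,\infty}+\big\{\|\psi^\gamma\pa^\alpha\pa_yU^a\|_{L^\infty}\big\}_{4s}+\e^\gamma\|\nabla U^a\|_{L^\infty}\le C .
\end{equation}

Next, $\|\bar f(t)\|\le C_0t\le C_0$. By (H3), Lemma \ref{lem:equiv} and \eqref{shift},
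\[
\|(\bar f,f,g)\|_{5s}+\|\pa_t(\bar f,f,g)\|_{3s}\le C .
\]
Iterating \eqref{shift} gives $N_r(j+k)\le c^kN_r(j)/k!$. So for $h=h(x)$ we have $\|he^{-y}\|_r\le c\|h\|_r$ and $\|he^{-y}\|_{r,\infty}\le c\|h\|_{r+s}$, whence
\begin{equation}\label{Lambda}
\|\Lambda\|_{5s}+\|\pa_t\Lambda\|_{3s}+\|\Lambda\|_{4s,\infty}+\|\pa_x\Lambda\|_{3s,\infty}\le C .
\end{equation}
Note that $\pa_y\Lambda=-\Lambda$ and $\pa_x\Lambda_1=\Lambda_2$. From \eqref{Ua}, \eqref{Lambda} and Lemma \ref{lem:hardy} we obtain $\|\nabla\Lambda\|_{3s}\le C$, $\|\nabla A\|_{L^\infty}\le C\e^{-\gamma}$ and
\begin{align}
\{a_\alpha\}_{4s}&\le C,\qquad a_\alpha:=\|\pa^\alpha A_1\|_{L^\infty}+\|\psi^{-1}\pa^\alpha A_2\|_{L^\infty},\label{a}\\
\{a'_\alpha\}_{3s}&\le C,\qquad a'_\alpha:=\|\pa^\alpha\pa_xA\|_{L^\infty}+\|\psi^\gamma\pa^\alpha\pa_yA\|_{L^\infty}.\label{a'}
\end{align}

\noindent{\bf Step 2. The linear terms.}
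For any field $V$, the Leibniz rule reads
\begin{equation}\label{leib}
\pa^\alpha(A\cdot\nabla V)=\sum_{\mu\le\alpha}\binom\alpha\mu\Big(\pa^\mu A_1\,\pa^{\alpha-\mu+e_1}V+\frac{\pa^\mu A_2}\psi\,\pa^{\alpha-\mu+e_2}V\Big).
\end{equation}
The first bound in \eqref{lin} follows from Lemma \ref{lem:conv}(a), \eqref{a} and \eqref{shift}, and it holds for $V=\Lambda$ too. Lemma \ref{lem:conv}(a) also gives $\|\Lambda_1\pa_xU^a\|_{3s}\le c\|\Lambda\|_{3s}\|\pa_xU^a\|_{3s,\infty}$. With (H2) and \eqref{Lambda}, this proves $\|S\|_{3s}\le C$.

For the second bound in \eqref{lin}, we start from
\[
\|\pa^\alpha(V\cdot\nabla A)\|\le\sum_{\mu\le\alpha}\binom\alpha\mu a'_\mu\big(\|\pa^{\alpha-\mu}V_1\|+\|\psi^{-\gamma}\pa^{\alpha-\mu}V_2\|\big).
\]
Since $\gamma s=1$, we have $N_r=N_{r+1}^{1-\gamma}N_{r+1-s}^\gamma$. H\"older's inequality in $(x,y,\alpha)$, Lemma \ref{lem:hardy} and \eqref{deriv} give
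\[
\big\{\|\psi^{-\gamma}\pa^\alpha V_2\|\big\}_r\le\|V_2\|_{r+1}^{1-\gamma}\,\big\{\|\psi^{-1}\pa^\alpha V_2\|\big\}_{r+1-s}^\gamma\le C\|V\|_{r+1}.
\]
We conclude by Lemma \ref{lem:conv}(a) and \eqref{a'}.

\medskip\noindent{\bf Step 3. The quadratic terms.}
Apply \eqref{lady} to each term in the Leibniz expansion of $\pa^\alpha(h_1h_2)$. Lemma \ref{lem:conv}(a), the Cauchy-Schwarz inequality and \eqref{deriv} yield
\[
\|h_1h_2\|_r^2\le c\|h_1\|_r\|\pa_yh_1\|_r\|h_2\|_r\|\pa_xh_2\|_r .
\]
For $r=3s$ this gives the first bound in \eqref{quad}. For the second, take $r=2s$ and $(h_1,h_2)=(\pa_xV,V_1)$ or $(V_2,\pa_yV)$, and use $\pa_yV_2=-\pa_xV_1$ and \eqref{deriv}.
\end{proof}

\section{Velocity estimate in Gevrey class}\label{sec:vel}

In this section and the next, $F$, $G$ and $g$ are arbitrary data, and $\Omega=\curl W$.

\begin{Proposition}[Velocity estimate]\label{prop:vel}
Let $\delta$ be small and $\lambda$ large, as in Theorem \ref{thm}. If the right-hand side of \eqref{vel} is finite, there is a unique $W$ that is the Stokes solution with data $(F-A\cdot\nabla W,G,g)$. In the norm \eqref{norm}, it satisfies
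\begin{equation}\label{vel}
\tn W^2\le C\int_0^T\Big(\lambda^{-1}\|F\|_{3s-\frac12}^2+\|(G,g)\|_{3s}^2\Big)dt .
\end{equation}
\end{Proposition}

\subsection{Energy identities without the pressure}

We use Lions' theorem in the following form; see \cite[Sections III.1 and III.2]{Sh}.
\begin{quote}
Let $\cV\subset\cH$ be separable Hilbert spaces, with dense and continuous inclusion. Let $\mathfrak b(t;\cdot,\cdot)$ be uniformly bounded bilinear forms on $\cV$, measurable in $t$, such that $\mathfrak b(t;Z,Z)+K\|Z\|_\cH^2\ge K^{-1}\|Z\|_\cV^2$ for some $K>0$. For $\ell\in L^2(0,T;\cV')$, the problem $\pa_tW+\mathfrak b(t;W,\cdot)=\ell$, $W(0)=0$, has a unique solution in $L^2(0,T;\cV)\cap H^1(0,T;\cV')$. It lies in $C([0,T];\cH)$, and $\frac d{dt}\|W\|_\cH^2=2\langle\pa_tW,W\rangle$. If $\mathfrak b$ is symmetric and independent of $t$, and $\ell\in L^2(0,T;\cH)$, then moreover
\begin{equation}\label{lions}
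\int_0^t\|\pa_tW\|_\cH^2+\mathfrak b(W(t),W(t))\le\int_0^t\|\ell\|_\cH^2 .
\end{equation}
\end{quote}
By \eqref{coercive} the theorem applies to $\fa$, so Stokes solutions exist and are unique. Taking $\Phi=W$ in \eqref{weak} and using \eqref{trace} and Gronwall's inequality, we get
\begin{equation}\label{basic}
\|W(t)\|^2+\e^2\int_0^t\|\nabla W\|^2\le C\int_0^t\|(F,G,g)\|^2 .
\end{equation}
The problem is invariant under translations in $x$, so \eqref{basic} applies to difference quotients. Hence, if the $x$-derivatives of the data up to order $j$ lie in $L^2_tL^2$, then $\pa_x^jW$ is the Stokes solution with data $\pa_x^j(F,G,g)$. Also, in the sense of distributions,
\begin{equation}\label{vorteq}
\pa_t\Omega-\e^2\Delta\Omega=\curl(F+\e\dv G).
\end{equation}

For a vector field $V$ define
\[
D^\alpha V=\begin{cases}\pa_x^jV,&k=0,\\[2pt] \psi^k\pa_x^j\pa_y^{k-1}\curl V,&k\ge1.\end{cases}
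\]
For $k=0$ this operator maps gradients to gradients, which are orthogonal to $\cH$. For $k\ge1$ it annihilates them.

\begin{Lemma}\label{lem:D}
For every $m$, $\sum_{|\alpha|=m}|D^\alpha V|^2\le4\sum_{|\alpha|=m}|\pa^\alpha V|^2$. If $\dv V=0$, then also $\sum_{|\alpha|=m}|\pa^\alpha V|^2\le4\sum_{|\alpha|=m}|D^\alpha V|^2$.
\end{Lemma}

\begin{proof}
For $k\ge1$ put $\alpha'=\alpha+e_1-e_2$, so that $|\alpha'|=|\alpha|$. Then
\begin{equation}\label{divcurl}
D^\alpha V=\pa^\alpha V_1-\psi\,\pa^{\alpha'}V_2,\qquad\text{and}\qquad \pa^\alpha V_2=-\psi\,\pa^{\alpha'}V_1\quad\text{if }\dv V=0 .
\end{equation}
Since $\psi\le\frac12$, we get $|D^\alpha V|\le|\pa^\alpha V|+\frac12|\pa^{\alpha'}V|$, and $|\pa^\alpha V|\le|D^\alpha V|+\frac12|\pa^{\alpha'}V|$ if $\dv V=0$. Take the $\ell^2$ norm over $|\alpha|=m$.
\end{proof}

The weight $\psi^k$ makes a boundary condition for the vorticity unnecessary.

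\begin{Lemma}\label{lem:heat}
Let $k\ge1$. Let $\theta$ be continuous in $t$ with values in the distributions on $\R^2_+$, with $\theta(0)=0$ and $\pa_t\theta-\e^2\Delta\theta=\theta_0+\dv\Theta$. If $\psi^{k-1}\theta$, $\psi^k\theta_0$ and $\psi^k\Theta$ lie in $L^2_tL^2$, then so does $\psi^k\nabla\theta$, and for every $t$,
\begin{equation}\label{heat}
\frac12\|\psi^k\theta(t)\|^2+\int_0^t\big\langle\psi^k(\e^2\nabla\theta+\Theta),\ \psi^k\nabla\theta+2k\psi^{k-1}\theta\,\nabla\psi\big\rangle=\int_0^t\langle\psi^k\theta_0,\psi^k\theta\rangle .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\zeta$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\chi=\psi^k\zeta(y/\tau)$ with $\tau>0$. Extended by zero, $\chi\theta\in L^2_tL^2$ solves in the whole plane
\[
(\pa_t-\e^2\Delta)(\chi\theta)=\chi\theta_0+\chi\dv\Theta-2\e^2\pa_y(\chi'\theta)+\e^2\chi''\theta\ \in L^2(0,T;H^{-1}(\R^2)),
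\]
with zero initial value. By the Fourier transform, $\chi\theta\in C([0,T];L^2)\cap L^2(0,T;H^1)$. This holds for every $\tau$, so we may test the equation for $\theta$ with $\chi^2\theta$:
\[
\frac12\|\chi\theta(t)\|^2+\int_0^t\big\langle\chi(\e^2\nabla\theta+\Theta),\ \chi\nabla\theta+2\theta\nabla\chi\big\rangle=\int_0^t\langle\chi\theta_0,\chi\theta\rangle .
\]
Since $\psi\le\delta y$, we have $|\chi'|\le C_k\psi^{k-1}$ uniformly in $\tau$. Young's inequality then bounds $\chi\nabla\theta$ in $L^2_tL^2$ uniformly in $\tau$. Let $\tau\to0$, using monotone and dominated convergence.
\end{proof}

\begin{Lemma}\label{lem:id}
Let $W$ be the Stokes solution with data $(F,G,g)$, and suppose that $\pa^\alpha(F,G,g)\in L^2_tL^2$ for $|\alpha|\le m$. Then for $|\alpha|\le m$ we have $\pa^\alpha\nabla W\in L^2_tL^2$, the function $\|D^\alpha W\|^2$ is absolutely continuous, and
\begin{equation}\label{id}
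\frac12\frac d{dt}\|D^\alpha W\|^2+\e^2\|D^\alpha\nabla W\|^2=\langle D^\alpha F,D^\alpha W\rangle-\e\langle D^\alpha G,D^\alpha\nabla W\rangle-B_\alpha .
\end{equation}
Here $D^\alpha$ acts on each member of a pair of fields, and
\[
B_\alpha=\begin{cases}\displaystyle\e\int_{y=0}\pa_x^j(\kappa W_1+g)\,\pa_x^jW_1\,dx,&k=0,\\[10pt]
2k\e\big\langle\psi'D^\alpha(\e\pa_yW+G^2),\ \pa^{\alpha-e_2}\Omega\big\rangle,&k\ge1.\end{cases}
\]
\end{Lemma}

\begin{proof}
We use induction on $k$. For $k=0$, test the equation for $\pa_x^jW$ with $\pa_x^jW$. For $k\ge1$, let $\theta=\pa_x^j\pa_y^{k-1}\Omega$. By induction, $\psi^{k-1}\theta=\pa^{\alpha-e_2}\Omega\in L^2_tL^2$. By \eqref{vorteq}, Lemma \ref{lem:heat} applies with $\psi^k\theta_0=D^\alpha F$ and $\psi^k\Theta=\e D^\alpha G$. It gives \eqref{id} and $D^\alpha\nabla W=\psi^k\nabla\theta\in L^2_tL^2$. Then $\pa^\alpha\nabla W\in L^2_tL^2$ by \eqref{divcurl} and the induction hypothesis for $\alpha'$.
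\end{proof}

\subsection{Proof of Proposition \ref{prop:vel}}

\noindent{\bf Step 1. Existence and regularity.}
We have $\langle A\cdot\nabla Z,Z\rangle=0$ for $Z\in H^1$. So Lions' theorem, applied to $\fa(W,\Phi)+\langle A\cdot\nabla W,\Phi\rangle$, gives a unique solution $W$. It is also the Stokes solution with data $(F,G-\e^{-1}A\otimes W,g)$. If $\pa^\alpha\nabla W\in L^2_tL^2$ for $|\alpha|<m$, then $\pa^\alpha(A\otimes W)\in L^2_tL^2$ for $|\alpha|\le m$ by \eqref{a}. By Lemma \ref{lem:id} and induction on $m$, we get $\pa^\alpha\nabla W\in L^2_tL^2$ for all $\alpha$. Consequently \eqref{id} holds for all $\alpha$ with the data $(F-A\cdot\nabla W,G,g)$.

Fix $n$, write $N_\alpha=N_{3s}(|\alpha|)$, and introduce the finite sums
\[
\cE=\sum_{|\alpha|\le n}N_\alpha^2\|D^\alpha W\|^2,\quad
\cY=\sum_{|\alpha|\le n}(1+|\alpha|)N_\alpha^2\|D^\alpha W\|^2,\quad
\cD=\e^2\sum_{|\alpha|\le n}N_\alpha^2\|D^\alpha\nabla W\|^2 .
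\]
The fields $W$, $\pa_xW$ and $\pa_yW$ are divergence free. By Lemma \ref{lem:D}, replacing $D^\alpha$ with $\pa^\alpha$ changes each sum by a factor of at most $4$. All constants below are independent of $n$.

Since $\rho\le2$, we have $\frac d{dt}N_\alpha^2\le-\lambda|\alpha|N_\alpha^2$. Also $N_{3s}^2=N_{3s-\frac12}N_{3s+\frac12}$. Summing \eqref{id} therefore gives
\begin{equation}\label{sum}
\frac12\cE'+\frac\lambda2(\cY-\cE)+\cD\le2\|F\|_{3s-\frac12}\cY^{1/2}+2\|G\|_{3s}\cD^{1/2}+K_1+K_2,
\end{equation}
where
\[
K_1=\sum_{|\alpha|\le n}N_\alpha^2\big|\langle D^\alpha(A\cdot\nabla W),D^\alpha W\rangle\big|,\qquad K_2=\sum_{|\alpha|\le n}N_\alpha^2|B_\alpha| .
\]

\noindent{\bf Step 2. The transport term $K_1$.}
Let $Q^\alpha$ be the sum of the terms with $\mu\ne0$ in \eqref{leib}, with $V=W$. It involves derivatives of $W$ of order at most $|\alpha|$. Apply Lemma \ref{lem:conv}(b) with $r=3s-\frac12$, the family \eqref{a}, and $b_\alpha=\|\pa^\alpha W\|$ for $|\alpha|\le n$, $b_\alpha=0$ otherwise. This gives
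\[
\sum_{|\alpha|\le n}N_{3s-\frac12}(|\alpha|)^2\|Q^\alpha\|^2\le C\cY .
\]
By the first identity in \eqref{divcurl} and $D^\alpha\pa_y=\pa_yD^\alpha-k\psi'\psi^{-1}D^\alpha$,
\[
D^\alpha(A\cdot\nabla W)=A\cdot\nabla D^\alpha W-k\psi'\frac{A_2}\psi D^\alpha W+
\begin{cases}Q^\alpha,&k=0,\\ Q^\alpha_1-\psi Q^{\alpha'}_2,&k\ge1.\end{cases}
\]
The first term is orthogonal to $D^\alpha W$, which lies in $H^1$ for almost every $t$ by Step 1 and \eqref{comm}. The second is bounded by $C|\alpha|\,|D^\alpha W|$. Hence $K_1\le C\cY$.

\medskip\noindent{\bf Step 3. The viscous term $K_2$.}
By \eqref{trace} and $|\kappa|\le|\beta|$, the terms with $k=0$ contribute at most $C\cE^{1/2}\cD^{1/2}+\|g\|_{3s}^2$. For $k\ge1$ we have $|\psi'|\le c\delta$, and $kN_\alpha\le cN_{\alpha-e_2}$ by \eqref{shift}. Moreover $\e^2\sum_{|\alpha|\le n}N_\alpha^2\|\pa^\alpha\Omega\|^2\le c\cD$ by Lemma \ref{lem:D}. Thus
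\[
K_2\le C\cE^{1/2}\cD^{1/2}+\|g\|_{3s}^2+c\delta\big(\cD^{1/2}+\|G\|_{3s}\big)\cD^{1/2}.
\]

\noindent{\bf Step 4. Conclusion.}
Choose $\delta_0$ so that $c\delta\le\frac14$. Insert the last two steps into \eqref{sum}, and use Young's inequality and $\cE\le\cY$. For large $\lambda$ we obtain
\[
\cE'+\frac\lambda2\cY+\cD\le\lambda\cE+C\Big(\lambda^{-1}\|F\|_{3s-\frac12}^2+\|(G,g)\|_{3s}^2\Big).
\]
Since $\cE(0)=0$ and $e^{\lambda T}\le e$, Gronwall's inequality bounds $\sup\cE+\int_0^T(\lambda\cY+\cD)$ by the right-hand side of \eqref{vel}. Letting $n\to\infty$ and using Lemma \ref{lem:D} proves \eqref{vel}.\qed

\section{Vorticity estimate in Gevrey class}\label{sec:vort}

The last estimate concerns the Stokes system alone; the approximate solution plays no part in it.

\begin{Proposition}[Vorticity estimate]\label{prop:vort}
Let $\delta$ be small, as in Theorem \ref{thm}, and let $W$ be the Stokes solution with data $(F,0,g)$, where $g|_{t=0}=0$. Then for $0\le t\le T$,
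\begin{equation}\label{vort}
\e^2\|\Omega(t)\|_{2s}^2\le C\int_0^T\|(F,g,\pa_xg,\pa_tg)\|_{2s}^2\,dt' .
\end{equation}
If the right-hand side is finite, then $W$ is a strong solution: $\pa_tW$, $\nabla^2W$ and the pressure gradient lie in $L^2_tL^2$, and $\e\pa_yW_1=\kappa W_1+g$ on $y=0$.
\end{Proposition}

\begin{proof}
Assume that the right-hand side is finite. Fix $t$ and put
\[
J_\alpha=\e^2\|\pa^\alpha\Omega(t)\|^2+\e^4\int_0^t\|\pa^\alpha\nabla\Omega\|^2,\qquad
M_\alpha=\int_0^t\|\pa^\alpha(F,g,\pa_xg,\pa_tg)\|^2 .
\]

\noindent{\bf Step 1. The case $k=0$.}
Let $W^{(1)}$ and $W^{(2)}$ be the Stokes solutions with data $(F,0,0)$ and $(0,0,\pa_tg)$. Since $g|_{t=0}=0$, uniqueness gives $W=W^{(1)}+\int_0^tW^{(2)}$. Apply \eqref{basic} to both fields, and \eqref{lions} and \eqref{coercive} to $W^{(1)}$. This yields
\begin{equation}\label{H1}
\e^2\sup_{[0,t]}\|\nabla W\|^2+\int_0^t\|\pa_tW\|^2\le CM_0 .
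\end{equation}

Put $h=\kappa W_1+ge^{-y}$ and $\eta=\e\Omega-h$. For $\varphi\in H^2\cap H^1_0$, take $\Phi=(\pa_y\varphi,-\pa_x\varphi)\in\cV$ in \eqref{weak}. We have
\[
\langle\nabla W,\nabla\Phi\rangle=\langle\Omega,\Delta\varphi\rangle,\qquad
\int_{y=0}h\,\pa_y\varphi\,dx=-\langle h,\Delta\varphi\rangle-\langle\nabla h,\nabla\varphi\rangle .
\]
The first identity follows by extending $W$ and $\Phi$ to divergence-free $H^1$ fields on $\R^2$, with even first and odd second components. Hence, at almost every time,
\[
\e\langle\eta,\Delta\varphi\rangle=\langle F-\pa_tW,\Phi\rangle+\e\langle\nabla h,\nabla\varphi\rangle .
\]
Choose for $\varphi$ the truncation of the odd extension of $\eta$ to frequencies $|\xi|\le n$, so that $\langle\eta,\Delta\varphi\rangle=-\|\nabla\varphi\|^2$. Letting $n\to\infty$, we find that
\[
\eta\in H^1_0,\qquad \e\|\nabla\eta\|\le\|F-\pa_tW\|+\e\|\nabla h\| .
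\]
Therefore
\[
\e^2\|\nabla\Omega\|\le\|F-\pa_tW\|+2\e\|\nabla h\|\le C\big(\|(F,g,\pa_xg)\|+\|\pa_tW\|+\e\|\nabla W\|\big).
\]
With \eqref{H1} this proves $J_0\le CM_0$. The same argument for $\pa_x^jW$ proves $J_\alpha\le CM_\alpha$ whenever $k=0$.

The bounds on $\nabla\Omega$ and $\pa_x\nabla W$, together with $\dv W=0$, give $\nabla^2W\in L^2_tL^2$. The condition $\eta\in H^1_0$ is the stated boundary condition. Integrating by parts in \eqref{weak}, we see that $F-\pa_tW+\e^2\Delta W$ is orthogonal to $\cH$, and so it is a gradient.

\medskip\noindent{\bf Step 2. The case $k\ge1$.}
Put $d_\alpha=\e^2\|\pa^\alpha\nabla\Omega\|$, and assume by induction on $k$ that $J_{\alpha-e_2}<\infty$. Let $\theta=\pa_x^j\pa_y^k\Omega$. Then $\psi^{k-1}\theta=\pa^{\alpha-e_2}\pa_y\Omega\in L^2_tL^2$. By \eqref{vorteq}, Lemma \ref{lem:heat} applies with $\theta_0=0$ and $\Theta=\pa_x^j\pa_y^k(-F_2,F_1)$. Multiplying \eqref{heat} by $\e^2$, we get
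\[
\frac{\e^2}2\|\pa^\alpha\Omega(t)\|^2+\int_0^td_\alpha^2\le\int_0^t\Big(\|\pa^\alpha F\|\,d_\alpha+c\delta k\big(d_\alpha+\|\pa^\alpha F\|\big)d_{\alpha-e_2}\Big).
\]
By Young's inequality,
\[
J_\alpha\le CM_\alpha+c\delta^2k^2J_{\alpha-e_2}.
\]

\noindent{\bf Step 3. Summation.}
Let $N_\alpha=N_{2s}(|\alpha|)$, evaluated at the fixed time $t$. Since $kN_\alpha\le cN_{\alpha-e_2}$, Steps 1 and 2 give
\[
\sum_{|\alpha|\le n}N_\alpha^2J_\alpha\le C\sum_\alpha N_\alpha^2M_\alpha+c\delta^2\sum_{|\alpha|\le n}N_\alpha^2J_\alpha .
\]
Decrease $\delta_0$ so that $c\delta^2\le\frac12$, absorb the last sum, and let $n\to\infty$. The weights decrease in time, so $\sum_\alpha N_\alpha^2M_\alpha$ is at most the integral in \eqref{vort}. This proves the proposition, and with it Theorem \ref{thm}.
\end{proof}

\end{document}
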